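# Dirac equation with derivative couplings to torsion: the causal models of Poincaré gauge theory with even and odd parity terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Dirac field is coupled to the general $R+T^2$ lagrangian through all 24 operators that are linear in torsion and have mass dimension at most five. Twenty of them contain a derivative, and they can source every irreducible piece of the torsion. We eliminate the torsion and show that exactly five families of derivative couplings preserve the Einstein–Dirac rank of the kinetic matrix. Within these families we find all models that are causal for weak fields. Each is either an Einstein–Dirac theory with a potential, written in other spinor variables, or a birefringent theory that is only weakly hyperbolic. Every causal model with a derivative coupling has a parity-violating lagrangian. Tensor torsion occurs in a causal model only if all couplings of dimension four vanish.

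## I. Introduction

In Poincaré gauge theory without curvature-squared terms, torsion obeys an algebraic equation and can be traded for a self-interaction of matter. Freidel, Minic and Takeuchi [1] studied this mechanism for a non-minimally coupled fermion. Adak [2] carried it out for the general "weak" gravity lagrangian of Baekler, Hehl and Nester [3]. He found that the tensor piece of the torsion vanishes and that the Dirac equation acquires a cubic term without derivatives.

All four fermion couplings of dimension four were treated by Diakonov, Tumanov and Vladimirov [4]. Karananas *et al* [5] included the Standard Model fields, and Rigouzzo and Zell [6] added nonmetricity. In these models the tensor piece again has no source. The algebraic solution for the connection in terms of a general source is also known [7], [8].

At dimension five there are derivative couplings, which Kostelecký, Russell and Tasson [9] used to obtain experimental bounds on tensor torsion. Their consistency has been examined with the method of Velo and Zwanziger [10] in two settings. Fabbri [11] and Fabbri and Tecchiolli [12] considered propagating vector and axial torsion. Ref. [12] works in flat spacetime with even parity, and names gravity and odd parity as open extensions. Netz-Marzola *et al* [13] studied a two-parameter set of couplings on a fixed torsion background and left the tensor piece unclassified. Neither analysis applies to $R+T^2$ gravity. There the torsion itself contains derivatives of the spinor, so its elimination changes the highest derivatives in the field equations.

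Here we settle the question for nondegenerate $R+T^2$ gravity with one classical Dirac field. We keep both parities, all three pieces of the torsion, and all 24 couplings. The elimination of torsion is the usual completion of a square. The new results are the necessary and sufficient conditions for the reduced theory to keep the kinetic structure of the Einstein–Dirac system and to be causal, together with the exact form of the causal theories. We borrow the use of a degenerate kinetic matrix from the work of Kimura, Sakakihara and Yamaguchi on scalar–fermion theories [14]. Redefinitions of the spinor were used to remove couplings to fixed backgrounds by Colladay and McDonald [15].

## II. Mathematical Preliminaries

We use the geometric conventions of [2], [3] and set $\hbar=c=1$. The signature is $(-+++)$, the orthonormal coframe is $\vartheta^\alpha$, the volume form is $\eta$, and $\eta_{\alpha\beta}={}^\star\vartheta_{\alpha\beta}$. The Riemannian covariant derivative is $\nabla$ and the Riemannian curvature scalar is $\widetilde R$. The sign $\simeq$ means equality up to a divergence. With $\mathcal V=e_\alpha\lrcorner T^\alpha$ and $\mathcal A={}^\star(\vartheta_\alpha\wedge T^\alpha)$, the pieces of the torsion are

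$$
{}^{(2)}T^\alpha=\tfrac13\vartheta^\alpha\wedge\mathcal V,\qquad {}^{(3)}T^\alpha=\tfrac13{}^\star(\mathcal A\wedge\vartheta^\alpha),\qquad {}^{(1)}T^\alpha=T^\alpha-{}^{(2)}T^\alpha-{}^{(3)}T^\alpha . \tag{1}
$$

The algebra is shortest with two-component spinors [16]. We put $\epsilon^{01}=\epsilon_{01}=1$, $y^A=\epsilon^{AB}y_B$ and $\langle xy\rangle=x_Ay^A$. A covector $k=(k_\perp,\mathbf k)$ is identified with the matrix

$$
k_{AA'}=\tfrac1{\sqrt2}(k_\perp I+\mathbf k\cdot\boldsymbol\tau)_{AA'},\qquad k\cdot k=2\det k=k_\perp^2-\mathbf k^2 , \tag{2}
$$

where $\tau_i$ are the Pauli matrices. Between boldface 3-vectors the dot is Euclidean. Otherwise it denotes contraction with $\epsilon$, which for covectors is minus the metric product. A real covector is timelike exactly when its matrix is definite.

The tensor piece of the torsion is equivalent to a complex spinor $t_{ABCA'}$, symmetric in $ABC$. We choose its normalization and chirality so that

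$$
{}^{(1)}T^\alpha\wedge{}^{\star(1)}T_\alpha=-2\,\mathrm{Re}(t\cdot t)\,\eta,\qquad {}^{(1)}T^\alpha\wedge{}^{(1)}T_\alpha=-2\,\mathrm{Re}(i\,t\cdot t)\,\eta . \tag{3}
$$

## III. Gravitational Lagrangian

The general weak gravity lagrangian is [2], [3]

$$
\begin{aligned}
V=\frac1{2\kappa}\Big(&-a_0R^{\alpha\beta}\wedge\eta_{\alpha\beta}-2\lambda_0\eta-b_0R_{\alpha\beta}\wedge\vartheta^{\alpha\beta}+\sum_{I=1}^3a_I\,{}^{(I)}T^\alpha\wedge{}^{\star(I)}T_\alpha\\
&+2\sigma_1{}^{(1)}T^\alpha\wedge{}^{(1)}T_\alpha+2\sigma_2{}^{(2)}T^\alpha\wedge{}^{(3)}T_\alpha\Big).
\end{aligned}\tag{4}
$$

The standard splitting of the curvature scalar (Eq. (2.19) of [6]) and the Nieh–Yan identity read

$$
\begin{aligned}
-R^{\alpha\beta}\wedge\eta_{\alpha\beta}&\simeq\widetilde R\,\eta+T^\alpha\wedge{}^\star\big({}^{(1)}T_\alpha-2\,{}^{(2)}T_\alpha-\tfrac12{}^{(3)}T_\alpha\big),\\
-R_{\alpha\beta}\wedge\vartheta^{\alpha\beta}&\simeq T^\alpha\wedge T_\alpha .
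\end{aligned}
$$

Writing $(U^1,U^2)=(\mathcal V,\mathcal A)$ and using (1) and (3), we get

$$
V\simeq\frac1{2\kappa}\Big[a_0\widetilde R-2\lambda_0-M_{ab}U^a\cdot U^b-2\,\mathrm{Re}(\mu\,t\cdot t)\Big]\eta , \tag{5}
$$

where

$$
M=\frac13\begin{pmatrix}a_2-2a_0&-(b_0+\sigma_2)\\-(b_0+\sigma_2)&\frac12a_0-a_3\end{pmatrix},\qquad \mu=a_0+a_1+i(b_0+2\sigma_1).
$$

Thus $\det M=-\Delta/18$, with

$$
\Delta=(2a_0-a_2)(a_0-2a_3)+2(b_0+\sigma_2)^2 . \tag{6}
$$

This agrees with the denominator in [7]. It equals one quarter of the denominator $\mathcal D$ of [2] when the constants $k_2,\ell_2$ of that paper vanish, and differs from it in the terms containing them.

Throughout we assume that $a_0$, $\Delta$ and $\mu$ are nonzero. We write $N=M^{-1}$ and define a bilinear and a hermitian form on $\mathbb C^2$,

$$
B(z,z')=N^{ab}z_az'_b,\qquad H(z,z')=N^{ab}z_a\bar z'_b . \tag{7}
$$

The form $H$ is definite for $\Delta<0$ and has signature $(1,1)$ for $\Delta>0$.

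### Dirac Lagrangian

As in [2], [10], the Dirac field $\Psi$ has ordinary complex components. It consists of two spinors $\xi_A,\chi_A$ of opposite charge. We set

$$
\rho=\langle\xi\chi\rangle,\qquad j_1=\xi_A\bar\xi_{A'},\qquad j_2=\chi_A\bar\chi_{A'},\qquad S=j_1-j_2 .
$$

Up to constant factors, $\mathrm{Re}\,\rho$, $\mathrm{Im}\,\rho$ and $S$ are the scalar, the pseudoscalar and the axial current of $\Psi$. Both $j_r$ are null, and $j_1\cdot j_2=|\rho|^2$. The Weyl kinetic term is $W[\xi]=-\mathrm{Im}(\bar\xi^{A'}\nabla_{AA'}\xi^A)$.

Four complex covectors are bilinear, neutral and contain one derivative:

$$
P=\langle\xi\,\nabla\chi\rangle,\quad Q=\langle\chi\,\nabla\xi\rangle,\quad E_{AA'}=\xi_A\nabla_{BA'}\chi^B,\quad F_{AA'}=\chi_A\nabla_{BA'}\xi^B . \tag{8}
$$

We note that $\nabla\rho=P-Q$, and abbreviate $P'=P-2E$ and $Q'=Q-2F$. Our matter lagrangian, with the factor $\eta$ omitted, is

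$$
L_D=W[\xi]-W[\chi]-\sqrt2\,m\,\mathrm{Re}\,\rho+U^a\cdot J_a+2\,\mathrm{Re}(t\cdot\Theta), \tag{9}
$$

where

$$
\begin{aligned}
J_a&=g^1_a\,j_1+g^2_a\,j_2+X_a+\bar X_a,\\
X_a&=\alpha_aP+\beta_aQ+\gamma_aP'+\delta_aQ',\\
\Theta_{ABCA'}&=u\,\xi_{(A}\nabla_{B|A'|}\chi_{C)}+v\,\chi_{(A}\nabla_{B|A'|}\xi_{C)} .
\end{aligned}\tag{10}
$$

The vectors $g^1,g^2\in\mathbb R^2$ contain the four couplings of dimension four, including the minimal one. The constants $\alpha,\beta,\gamma,\delta\in\mathbb C^2$ and $u,v\in\mathbb C$ contain twenty real couplings of dimension five. Appendix A shows that, up to a divergence, these exhaust the real, neutral operators of dimension at most five that are bilinear in $\Psi$ and linear in torsion. The model of [2] belongs to the subcase $X_a=\Theta=0$.

## IV. Total Lagrangian and Field Equations

The total lagrangian is $V+L_D\,\eta$. At fixed coframe, varying the Lorentz connection is the same as varying $U^a$ and $t$. The SECOND field equation therefore has the unique solution

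$$
U^a=\kappa N^{ab}J_b,\qquad t=\frac\kappa\mu\,\Theta . \tag{11}
$$

The action is stationary in the torsion at (11), so we may substitute this solution before varying the coframe and the spinor. The FIRST (coframe) equation and the Dirac equation then follow from the Riemannian lagrangian

$$
L=\frac{a_0\widetilde R-2\lambda_0}{2\kappa}+W[\xi]-W[\chi]-\mathcal U+L_1+L_2 , \tag{12}
$$

with

$$
\begin{aligned}
\mathcal U&=\sqrt2\,m\,\mathrm{Re}\,\rho-\kappa B(g^1,g^2)|\rho|^2,\\
L_1&=2\,\mathrm{Re}(j_1\cdot Y_1+j_2\cdot Y_2),\qquad Y_r=\kappa N^{ab}g^r_aX_b,\\
L_2&=\kappa N^{ab}X_a\cdot\bar X_b+\kappa\,\mathrm{Re}\big(N^{ab}X_a\cdot X_b+\Theta\cdot\Theta/\mu\big).
\end{aligned}\tag{13}
$$

### The Admissible Couplings

The term $L_2$ is quadratic in $\nabla\Psi$, and in general it makes the Dirac equation second order. Consider the kinetic matrix, that is, the Hessian of (12) with respect to the time derivatives of the coframe and the spinor, with $\widetilde R$ in its ADM form. In the Einstein–Dirac theory it has rank six. We call a model *admissible* if its kinetic matrix has rank six for all sufficiently small $\Psi$. Equivalently, it keeps the Einstein–Dirac number of primary constraints.

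This condition is solved in Appendix B, with the following outcome.

**First result.** *A model with some nonzero coupling of dimension five is admissible if and only if $\Delta>0$ and it belongs to one of the following families.*

| Family | $X_a$ | Tensor couplings |
|---|---|---|
| I | $n_aX$, with $X$ any complex combination of $P,Q,E,F$ | $u=v=0$ |
| II | $c\,n_a\nabla\rho+c'n'_a(P'+Q')$ | $u=v=0$ |
| III | $z_aE$ | $u=v=0$ |
| IV | $z_a(2P-E)$ | $u^2=6\mu B(z,z),\ v=0$ |
| V | $z_a(P'-Q')$ | $u^2=-3\mu B(z,z),\ v=-u$ |

*Here $n,n'$ are independent real null vectors of $N$, the numbers $c,c'$ are complex and nonzero, and $z\in\mathbb C^2$ obeys $H(z,z)=0\neq B(z,z)$. Families III and IV include their mirror images under $\xi\leftrightarrow\chi$, $u\leftrightarrow v$. The vectors $g^1,g^2$ are arbitrary.*

In families I, III and IV the term $L_2$ vanishes identically. This follows from $B(n,n)=0$, from $E\cdot E=0$, and from the identity (A3), respectively. In family II it is the product of a gradient with the divergence of a 2-form, because $P'+Q'=2\nabla^B{}_{A'}(\xi_{(A}\chi_{B)})$. Hence $L_2\simeq0$ in families I–IV.

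Appendix B also shows that in an admissible model the spinor rows of the kinetic matrix vanish. By covariance this holds for every timelike direction. These rows are the coefficients of the second derivatives in the Dirac equation, so that equation involves only $\Psi$ and $\nabla\Psi$.

### The Characteristics of the Dirac Equation

We regard the Dirac equation as a first-order system for the eight real components of $\Psi$ on a given metric. Its principal symbol at a covector $k$ is an antisymmetric $8\times8$ matrix, that is, a 2-form $\Omega(k)$ on spinor space. The covector is characteristic if $\Omega(k)$ is degenerate. Following [10], we call an admissible model *causal* if no timelike covector is characteristic at any sufficiently small value of $(\Psi,\nabla\Psi)$ that satisfies the Dirac equation.

Appendix C shows that family V is never causal, so we now take $L_2\simeq0$. The symbol then depends on $\Psi$ alone. Every small $\Psi$ has to be tested, because the Dirac equation can be solved for $\nabla_\perp\Psi$. We define complex constants by the expansions

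$$
\begin{aligned}
Y_1&=w_1(P+Q)+c_1\nabla\rho+e_1F+e_1'E,\\
Y_2&=w_2(P+Q)-c_2\nabla\rho+e_2E+e_2'F .
\end{aligned}\tag{14}
$$

From (8) we have $j_1\cdot E=j_2\cdot F=0$ and

$$
j_1\cdot F=-\rho\big(\tfrac12\nabla\cdot j_1-iW[\xi]\big),\qquad j_2\cdot E=\rho\big(\tfrac12\nabla\cdot j_2-iW[\chi]\big).
$$

After a partial integration, the spinor terms of (12) that contain derivatives become

$$
f_1W[\xi]+j_1\cdot\nabla h_1-f_2W[\chi]-j_2\cdot\nabla h_2+2\,\mathrm{Re}\big[(w_1j_1+w_2j_2)\cdot(P+Q)\big], \tag{15}
$$

where

$$
f_r=1-2\,\mathrm{Im}(e_r\rho),\qquad h_r=\mathrm{Re}\big[(2c_r+e_r)\rho\big]. \tag{16}
$$

From here on, $d$ is the exterior derivative on spinor space. The symbol is obtained by replacing $\nabla\Psi$ with $k\,d\Psi$ in (15) and applying $d$. Let

$$
k_r=k\cdot j_r,\quad \Xi_1=k_{AA'}\bar\xi^{A'}d\xi^A,\quad \Xi_2=k_{AA'}\bar\chi^{A'}d\chi^A,\quad \pi=\langle\xi\,d\chi\rangle+\langle\chi\,d\xi\rangle,
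$$

and let $\varpi(d\xi)=ik_{AA'}d\bar\xi^{A'}\wedge d\xi^A$. Since $dk_r=2\,\mathrm{Re}\,\Xi_r$, we find

$$
\begin{aligned}
\Omega(k)&=\Omega_\xi-\Omega_\chi+2\,\mathrm{Re}\;d\big[(w_1k_1+w_2k_2)\pi\big],\\
\Omega_\xi&=f_1\varpi(d\xi)-df_1\wedge\mathrm{Im}\,\Xi_1+2\,\mathrm{Re}\,\Xi_1\wedge dh_1 .
\end{aligned}\tag{17}
$$

The form $\Omega_\chi$ is the same with $\chi$ and the index 2.

We need one elementary fact. For independent complex 1-forms $\omega,\omega'$ on a four-dimensional real space and real numbers $p,q$,

$$
ip\,\bar\omega\wedge\omega-iq\,\bar\omega'\wedge\omega'+2\,\mathrm{Re}(c\,\omega\wedge\omega')\quad\text{is degenerate}\iff pq=|c|^2 . \tag{18}
$$

Indeed, its square is $2(pq-|c|^2)\,\omega\wedge\bar\omega\wedge\omega'\wedge\bar\omega'$.

*The constants $w_r$ must vanish.* Take $\rho\neq0$, so that $\xi,\chi$ form a basis, and write $d\xi=\omega_1\xi+\omega_+\chi$ and $d\chi=\omega_-\xi+\omega_2\chi$. Restrict to covectors with $k_{AA'}\chi^A\bar\xi^{A'}=0$. They are parametrized by $(k_1,k_2)$ and are timelike when both numbers are positive. For them

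$$
\Xi_r=k_r\omega_r,\quad d\rho=\rho(\omega_1+\omega_2),\quad \pi=\rho(\omega_2-\omega_1),\quad d\pi=2\rho(\omega_1\wedge\omega_2-\omega_+\wedge\omega_-).
$$

Thus (17) is the direct sum of a form in $\omega_1,\omega_2$ and the form

$$
if_1k_2\,\bar\omega_+\wedge\omega_+-if_2k_1\,\bar\omega_-\wedge\omega_--4\,\mathrm{Re}\big[\rho(w_1k_1+w_2k_2)\,\omega_+\wedge\omega_-\big].
$$

By (18), $k$ is characteristic whenever

$$
f_1f_2k_1k_2-4|\rho|^2|w_1k_1+w_2k_2|^2=0 . \tag{19}
$$

For small $\rho$ the left side is positive at $(1,1)$. It is negative at $(1,0)$ if $w_1\ne0$, and at $(0,1)$ if $w_2\neq0$. In either case it has a timelike zero. Causality therefore requires $w_1=w_2=0$, which we now assume.

*The characteristic polynomial.* Define

$$
\zeta_r=\frac{df_r}{2f_r}-i\,\frac{dh_r}{f_r},\qquad \theta_\xi=d\xi+\zeta_1\xi,\qquad\theta_\chi=d\chi+\zeta_2\chi .
$$

Expanding $\varpi(\theta_\xi)$ gives

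$$
\Omega_\xi=f_1\varpi(\theta_\xi)-\frac{k_1}{f_1}\,df_1\wedge dh_1 ,
$$

and similarly for $\Omega_\chi$. From (16),

$$
df_r\wedge dh_r=-i\nu_r\,d\bar\rho\wedge d\rho,\qquad \nu_r=|c_r+e_r|^2-|c_r|^2 . \tag{20}
$$

The 1-form $\theta_\rho=\langle\theta_\xi\,\chi\rangle+\langle\xi\,\theta_\chi\rangle=d\rho+\rho(\zeta_1+\zeta_2)$ lives on the $\rho$-plane. Hence $\bar\theta_\rho\wedge\theta_\rho=\mathcal J\,d\bar\rho\wedge d\rho$, with a real function $\mathcal J=1+O(|\rho|)$.

For small $\Psi$ the components of $\theta_\xi,\theta_\chi$ and their conjugates form a basis of 1-forms. In this basis $\Omega(k)$ is the 2-form of the following hermitian form on pairs of spinors $(x,y)$:

$$
\mathfrak h_k=f_1k_{AA'}x^A\bar x^{A'}-f_2k_{AA'}y^A\bar y^{A'}+\frac1{\mathcal J}\Big(\frac{\nu_1k_1}{f_1}-\frac{\nu_2k_2}{f_2}\Big)\big|\langle x\chi\rangle+\langle\xi y\rangle\big|^2 . \tag{21}
$$

The last term has rank one, and $\det(k+sj_r)=\det k+sk_r$. The determinant is therefore

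$$
\begin{aligned}
\det\mathfrak h_k&=f_1^2f_2^2\,(\det k)\,\Pi(k),\\
\Pi(k)&=\det k-\frac{f_1k_1-f_2k_2}{\mathcal Jf_1f_2}\Big(\frac{\nu_1k_1}{f_1}-\frac{\nu_2k_2}{f_2}\Big).
\end{aligned}\tag{22}
$$

For small $\Psi$ we have $\Pi(I)>0$. If $\Pi$ were negative at a null covector $k=o_A\bar o_{A'}$, it would have a timelike zero on the segment from $k$ to $I$. For $\rho\ne0$ these null covectors realize every pair $k_1,k_2\ge0$. So the product of the two linear factors in (22) must be nonpositive on this quadrant. The first factor changes sign inside the quadrant, which forces the second to be a nonpositive multiple of it:

$$
\nu_1/f_1^2=\nu_2/f_2^2\le0 . \tag{23}
$$

This holds for all small $\rho$ exactly when $\nu_1=\nu_2=0$, or when $\nu_1=\nu_2<0$ and $e_1=e_2$. Conversely, (23) gives $\Pi(k)\ge\det k>0$ for every timelike $k$, so it is also sufficient.

*The case $\nu_1=\nu_2=0$.* Now $d\zeta_r=i\,df_r\wedge dh_r/f_r^2=0$, so $\zeta_r=dZ_r$ with $Z_r=0$ at $\rho=0$. Explicitly, $Z_r=-ih_r$ if $e_r=0$, and $Z_r=-(c_r/e_r)\ln f_r$ otherwise. The transformation

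$$
\hat\xi=e^{Z_1}\xi,\qquad\hat\chi=e^{Z_2}\chi \tag{24}
$$

is Lorentz covariant, contains neither derivatives nor the coframe, and is invertible near $\Psi=0$. Since $|e^{Z_r}|^2=f_r$ and $d\,\mathrm{Im}Z_r=-dh_r/f_r$, it turns (15) into $W[\hat\xi]-W[\hat\chi]$. The whole theory becomes

$$
L\simeq\frac{a_0\widetilde R-2\lambda_0}{2\kappa}+W[\hat\xi]-W[\hat\chi]-\mathcal U, \tag{25}
$$

where $\mathcal U$ is expressed through $\hat\rho=e^{Z_1+Z_2}\rho$. Its Dirac equation is semilinear and symmetric hyperbolic.

*The case $\nu_1=\nu_2=\nu<0$ and $e_1=e_2$.* Now $f_1=f_2=f$, and the characteristic cones are

$$
k\cdot k=0\qquad\text{and}\qquad k\cdot k+\frac{2|\nu|}{\mathcal Jf^2}(k\cdot S)^2=0 . \tag{26}
$$

We have $S\cdot S=-2|\rho|^2$. In a frame where $S$ is spatial, the second wave travels along $S$ with squared speed $1-4|\nu||\rho|^2/(\mathcal Jf^2)$. All speeds are real for small $\Psi$.

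Strong hyperbolicity would require in addition that the matrices $\mathfrak h_I^{-1}\mathfrak h_{(0,\mathbf k)}$ have uniformly bounded diagonalizers with uniformly bounded inverses [17]. Eigenvectors of distinct eigenvalues could then not become parallel. We show that they do whenever $\rho\neq0$.

Take $k=o_A\bar o_{A'}$ and put $p=\langle o\xi\rangle$, $q=\langle o\chi\rangle$, so that $k\cdot S=|p|^2-|q|^2$. The pair $(p\,o,\,q\,o)$ lies in the kernel of (21). If $k\cdot S$ is small and nonzero, the second cone contains a covector $k'=k+\lambda I$ with $\lambda$ small and nonzero. Substitution shows that $(k'^{AA'}\bar\chi_{A'},\,k'^{AA'}\bar\xi_{A'})$ lies in the kernel of $\mathfrak h_{k'}$. These two pairs are eigenvectors for the same $\mathbf k$ and different eigenvalues. As $k\cdot S\to0$, the second tends to $-(\bar q\,o,\,\bar p\,o)$, which is parallel to the first because $|p|=|q|\neq0$.

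We have proved the following.

**Second result.** *An admissible model is causal if and only if it is not in family V, it has $w_1=w_2=0$, and one of the following holds:*

*(a) $\nu_1=\nu_2=0$;*

*(b) $\nu_1=\nu_2<0$ and $e_1=e_2$.*

*The constants are defined in (13), (14) and (20). In case (a) the transformation (24) maps the model exactly to the Einstein–Dirac theory (25). In case (b) the Dirac equation has the two cones (26) and is hyperbolic, but not strongly hyperbolic where $\rho\ne0$.*

### Tensor Torsion and Parity

By (11), a causal model with ${}^{(1)}T^\alpha\neq0$ must lie in family IV. There $w_r=\kappa B(g^r,z)$. The conditions $H(z,z)=0\ne B(z,z)$ make $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ linearly independent, so $w_r=0$ is equivalent to $g^r=0$. Then $L_1=L_2=0$, and $\mathcal U$ reduces to the mass term.

A space reflection acts on $(\mathcal V,\mathcal A)$ with a relative minus sign and exchanges $\xi$ with $\bar\chi$. Up to signs, it exchanges $P$ with $\bar Q$ and $P'$ with $\bar Q'$. If $V+L_D\eta$ is parity invariant, then $M$ is diagonal. Both components of a null vector $n$ are then nonzero, so the reflection does not preserve its line. This excludes families I and II. Families III and IV contain the derivative of only one of the two spinors, and are excluded as well.

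**Third result.** *A causal model has tensor torsion only if it belongs to family IV with $g^1=g^2=0$. These models are causal, and their solutions are precisely those of the torsion-free Einstein–Dirac theory, supplied with the torsion (11). If the total lagrangian is parity invariant, the model is causal only when all twenty couplings of dimension five vanish.*

### The Einstein–Cartan–Dirac Theory with $\lambda_0$

Both cases of the second result occur already in Einstein–Cartan gravity. Take $a_0=1$ and $b_0=a_I=\sigma_I=0$. Then $\Delta=2$, $N=\mathrm{diag}(-\tfrac32,6)$, and $n=(2,1)$ is null. Minimal coupling has the form $g^1=-g^2=(0,g)$ with $g\neq0$. We add the family I interaction

$$
(2\mathcal V+\mathcal A)\cdot(X+\bar X),\qquad X=c\,\nabla\rho+e\,(F-E). \tag{27}
$$

Equation (14) gives $w_r=0$, $c_r=6\kappa gc$ and $e_r=6\kappa ge$. The model is therefore causal exactly on the disc

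$$
|c+e|\le|c| . \tag{28}
$$

The boundary is case (a) and the interior is case (b). For $e=0$ and real $c$, the potential in (25) is

$$
\mathcal U=\sqrt2\,m\,\mathrm{Re}\,\hat\rho+6\kappa g^2|\hat\rho|^2-24\sqrt2\,\kappa gcm\;\mathrm{Re}\,\hat\rho\;\mathrm{Im}\,\hat\rho+O(|\hat\rho|^3). \tag{29}
$$

The third term is a scalar times a pseudoscalar. With couplings of dimension four alone, the reduced lagrangian of one classical Dirac field conserves parity, as (13) shows and as was noted in [18].

## V. Concluding Remarks

We extended the reduction of [2] to all couplings linear in torsion up to dimension five, and classified the admissible and the causal models. The vanishing of ${}^{(1)}T^\alpha$ in [2], [4]–[6] reflects the absence of a source at dimension four. Here a source is available, but admissibility and causality remove it whenever any coupling of dimension four is present. In particular, such models do not contain the operator with coefficient $\xi^{(5)}_5$, on which the bounds of [9] on tensor torsion rest. Ref. [2] asks for information on the denominator in the solution for the torsion. We found that the sign of $\Delta$ decides whether any derivative coupling is admissible.

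The outcome differs from that for propagating torsion. Among the couplings (10), the analysis of [12] retains at dimension five only those to derivatives of bilinears, which are $\nabla\rho$ and $P'+Q'$ in our notation. In $R+T^2$ gravity these are in general not admissible, while the couplings (27) with $e\neq0$ can be causal.

Our results concern one Dirac field with commuting components, and treat (9) as an exact classical lagrangian. The Fierz identities behind families III–V would have to be reconsidered for several fields or for anticommuting components. We have not included the degenerate cases $\Delta=0$ and $\mu=0$, or operators of the types $T^2\bar\Psi\Psi$ and $\widetilde R\,\bar\Psi\Psi$. Nor have we studied the secondary constraints of the inadmissible models or proved an existence theorem for the coupled Cauchy problem.

## Appendix A: Irreducible Decomposition of the Spinor Bilinears

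A derivative on the torsion can be moved to the spinors by partial integration. The fields $\mathcal V$ and $\mathcal A$ carry the representation $(\frac12,\frac12)$, and $t$ carries $(\frac32,\frac12)$. Among the neutral bilinears without a derivative, only $j_1$ and $j_2$ match one of these.

With one derivative, the bilinears of type $\xi\bar\xi$ or $\chi\bar\chi$ have integer labels and do not contribute. Each of $\xi_A\nabla\chi_B$ and $\chi_A\nabla\xi_B$ decomposes as

$$
(\tfrac12,0)\otimes(\tfrac12,0)\otimes(\tfrac12,\tfrac12)=2\,(\tfrac12,\tfrac12)\oplus(\tfrac32,\tfrac12).
$$

This gives the four covectors (8) and the two terms of $\Theta$. Together with their conjugates they exhaust the possibilities, which proves that (10) is complete.

Define the covectors $\Phi_{AB}=u\,\xi_{(A}\nabla\chi_{B)}+v\,\chi_{(A}\nabla\xi_{B)}$. Since $\xi^B\nabla_{BA'}\chi_A=(E-P)_{AA'}$, their trace is

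$$
\Lambda_{AA'}=(\Phi_{A0})_{1A'}-(\Phi_{A1})_{0A'}=\tfrac12(uP'+vQ')_{AA'} . \tag{A1}
$$

Squaring the decomposition $(\Phi_{AB})_{CA'}=\Theta_{ABCA'}-\frac13(\epsilon_{CA}\Lambda_{BA'}+\epsilon_{CB}\Lambda_{AA'})$ gives

$$
\Theta\cdot\Theta=\Phi_{AB}\cdot\Phi^{AB}-\tfrac23\Lambda\cdot\Lambda . \tag{A2}
$$

For any two spinors, $x_{(A}y_{B)}x^Ay^B=-\frac12\langle xy\rangle^2$. If $v=0$, this yields $\Phi_{AB}\cdot\Phi^{AB}=-\frac12u^2P\cdot P$. Using $E\cdot E=0$, we obtain

$$
\Theta\cdot\Theta=-\tfrac16u^2\,(2P-E)\cdot(2P-E)\qquad(v=0). \tag{A3}
$$

## Appendix B: Decomposition of the Kinetic Matrix

We take a frame adapted to a spacelike foliation. The velocities enter (12) only through the independent quantities $\dot\xi=\nabla_\perp\xi$, $\dot\chi=\nabla_\perp\chi$ and a symmetric matrix $K$, which is half the extrinsic curvature. We choose its sign so that the velocity parts of the spatial derivatives are $\nabla_i\xi=K_{ij}\tau_j\xi$ and $\nabla_i\chi=K_{ij}\tau_j\chi$. The part of (12) quadratic in the velocities has the form

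$$
\frac{2a_0}\kappa\big[K_{ij}K_{ij}-(\mathrm{tr}K)^2\big]+\kappa\big[\mathcal F(\dot\Psi)+2C_{ij}(\dot\Psi)K_{ij}+\mathcal G(K)\big], \tag{B1}
$$

where $\mathcal F$, $C$ and $\mathcal G$ have degrees 2, 3 and 4 in $\Psi$.

For small $\Psi$ the $KK$ block is invertible. The rank is therefore six exactly when the Schur complement of this block vanishes. The terms of degrees 2 and 6 in $\Psi$ of that complement give the necessary conditions

$$
\mathcal F=0,\qquad \mathring C_{ij}\mathring C_{ij}=\tfrac16(\mathrm{tr}\,C)^2 , \tag{B2}
$$

where $\mathring C$ is the traceless part. We show below that they imply $C=0$. Conversely, $\mathcal F=C=0$ clearly gives rank six.

*The velocity parts.* Put

$$
x=\langle\xi\dot\chi\rangle,\quad \mathbf x=\langle\xi\,\boldsymbol\tau\dot\chi\rangle,\quad y=\langle\chi\dot\xi\rangle,\quad\mathbf y=\langle\chi\,\boldsymbol\tau\dot\xi\rangle,\quad\mathbf s=\langle\xi\,\boldsymbol\tau\chi\rangle=\langle\chi\,\boldsymbol\tau\xi\rangle .
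$$

For any spinor $\phi$, the matrix $\xi_A\phi^B$ equals $\frac12(\langle\xi\phi\rangle I-\langle\xi\,\tau_j\phi\rangle\tau_j)$. Its determinant vanishes, so $\mathbf x^2=x^2$ and $\mathbf y^2=y^2$. By polarization, $\mathbf s\cdot\mathbf x=\rho x$ and $\mathbf s\cdot\mathbf y=-\rho y$. The same matrix identity gives

$$
\sqrt2\,P'=x_j\tau_j+\langle\xi\,\tau_j\nabla_i\chi\rangle\,\tau_j\tau_i ,
$$

and similarly for $Q'$. Multiplying out the Pauli matrices, we find the velocity parts

$$
\begin{aligned}
P&=(x,\;K\mathbf s),& P'&=(\rho\,\mathrm{tr}K,\;\ \mathbf x+K\mathbf s-\mathbf s\,\mathrm{tr}K),\\
Q&=(y,\;K\mathbf s),& Q'&=(-\rho\,\mathrm{tr}K,\;\ \mathbf y+K\mathbf s-\mathbf s\,\mathrm{tr}K).
\end{aligned}\tag{B3}
$$

Also $\Phi_{AB}\cdot\Phi^{AB}=-\frac12(u\mathbf x+v\mathbf y)^2$, plus terms quadratic in $K$.

*The condition $\mathcal F=0$.* Inserting (B3) and (A2) into (13), we obtain

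$$
\begin{aligned}
\mathcal F={}&H(\alpha x+\beta y,\alpha x+\beta y)-H(\gamma x_j+\delta y_j,\gamma x_j+\delta y_j)\\
&+\mathrm{Re}\Big[B(\alpha x+\beta y,\alpha x+\beta y)-B(\gamma x_j+\delta y_j,\gamma x_j+\delta y_j)-\frac{(u\mathbf x+v\mathbf y)^2}{3\mu}\Big].
\end{aligned}
$$

Terms of different degrees in the spinors and their conjugates must vanish separately. The choice $\dot\chi=\xi$, $\dot\xi=\chi$ makes $x=y=0$, but it does not make $\mathbf x\cdot\bar{\mathbf x}$, $\mathbf y\cdot\bar{\mathbf y}$, $\mathbf x\cdot\bar{\mathbf y}$ or $\mathbf x\cdot\mathbf y$ vanish identically. Hence $\mathcal F=0$ is equivalent to

$$
H=0\ \text{ on }\ \mathrm{span}(\alpha,\beta)\ \text{ and on }\ \mathrm{span}(\gamma,\delta), \tag{B4}
$$

together with

$$
\begin{aligned}
B(\alpha,\alpha)&=B(\gamma,\gamma)+\frac{u^2}{3\mu},& B(\alpha,\beta)&=0,\\
B(\beta,\beta)&=B(\delta,\delta)+\frac{v^2}{3\mu},& B(\gamma,\delta)&=-\frac{uv}{3\mu}.
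\end{aligned}\tag{B5}
$$

*The condition on $C$.* Define

$$
G_1=B(\gamma,\gamma+\delta)-\frac{u(u+v)}{6\mu},\qquad G_2=B(\delta,\gamma+\delta)-\frac{v(u+v)}{6\mu},
$$

$$
\begin{aligned}
\mathbf m_1&=H(\gamma,\alpha+\beta)\,\bar{\mathbf s}+[B(\gamma,\alpha+\beta)+G_1]\,\mathbf s,\\
\mathbf m_2&=H(\delta,\alpha+\beta)\,\bar{\mathbf s}+[B(\delta,\alpha+\beta)+G_2]\,\mathbf s .
\end{aligned}
$$

With (B4), the mixed term of (B1) is given by

$$
\begin{aligned}
C_{ij}K_{ij}=\mathrm{Re}\Big\{&\mathrm{tr}K\,\big[\bar\rho H(\alpha x+\beta y,\gamma-\delta)+\rho B(\alpha x+\beta y,\gamma-\delta)+\rho(G_1x-G_2y)\big]\\
&-\mathbf x\cdot K\mathbf m_1-\mathbf y\cdot K\mathbf m_2\Big\}.
\end{aligned}
$$

By (B2), the real matrix $C$ vanishes whenever its trace does. Fix $\xi\neq0$ and $\dot\xi=0$. Then $C$ vanishes on a real subspace of dimension at least three in the space $\mathbb C^2$ of $\dot\chi$, and hence on a complex line. On this line the traceless part of the complex matrix $\mathbf x\,\mathbf m_1^T+\mathbf m_1\mathbf x^T$ is zero. The matrix has rank at most two, so it vanishes. Since $\mathbf x\ne0$ for $\dot\chi\neq0$, we get $\mathbf m_1=0$. In the same way $\mathbf m_2=0$.

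Thus $\mathring C=0$, and (B2) gives $C=0$. Written out, this says

$$
H(\gamma,\alpha+\beta)=H(\delta,\alpha+\beta)=H(\alpha,\gamma-\delta)=H(\beta,\gamma-\delta)=0, \tag{B6}
$$

$$
G_1=-B(\gamma,\alpha+\beta)=-B(\alpha,\gamma-\delta),\qquad G_2=-B(\delta,\alpha+\beta)=B(\beta,\gamma-\delta). \tag{B7}
$$

Admissibility is therefore equivalent to (B4)–(B7).

*Solution of the conditions.* If $\Delta<0$, then (B4) gives $\alpha=\beta=\gamma=\delta=0$, and (B5) gives $u=v=0$.

Now let $\Delta>0$. By (B4), the pair $\alpha,\beta$ lies on an $H$-null complex line, and so does the pair $\gamma,\delta$. Distinct null lines are not $H$-orthogonal. If a vector is null for both $H$ and $B$, its real and imaginary parts span an $N$-null subspace, so it is a complex multiple of a real null vector. There are three cases.

1. *Both pairs are nonzero and their lines differ.* Then (B6) gives $\beta=-\alpha$ and $\delta=\gamma$. Equation (B5) gives $B(\alpha,\alpha)=0$, $u=v$ and $B(\gamma,\gamma)=-u^2/3\mu$. Hence $G_1=-u^2/\mu$, while (B7) requires $G_1=0$. So $u=v=0$ and $B(\gamma,\gamma)=0$. This is family II.

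2. *All four vectors are multiples of one $H$-null vector $z$ with $B(z,z)=0$.* Then (B5) gives $u=v=0$, and the other conditions hold. This is family I.

3. *All four vectors are multiples of one $H$-null vector $z$ with $B(z,z)\ne0$.* Let $\alpha,\dots,\delta$ now denote the scalar multiples, and write $(u,v)=\sqrt{6\mu B(z,z)}\,(\hat u,\hat v)$. Then (B5) reads
$$
\alpha^2=\gamma^2+2\hat u^2,\quad\beta^2=\delta^2+2\hat v^2,\quad\alpha\beta=0,\quad\gamma\delta=-2\hat u\hat v .
$$
By mirror symmetry we may take $\beta=0$. Then (B7) gives $G_2=0$ and $\alpha\delta=0$.

   If $\alpha\neq0$, then $\delta=\hat v=0$, and (B7) becomes $\hat u^2=\gamma^2+\alpha\gamma$. Hence $(\alpha+\gamma)(\alpha-3\gamma)=0$. The first root gives $\hat u=0$ and family III. The second gives $\hat u^2=4\gamma^2$ and, after rescaling $z$, family IV.

   If $\alpha=0$, then (B7) becomes $\hat u(\hat u+\hat v)=\hat v(\hat u+\hat v)=0$. So $\hat v=-\hat u$, $\delta=-\gamma$ and $\gamma^2=-2\hat u^2$. This is family V, unless all these couplings vanish.

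Each of the five families satisfies (B4)–(B7) by direct substitution. This proves the first result.

## Appendix C: Characteristics of Family V

In family V we have $u\neq0$ and $P'-Q'=2\Lambda/u$. Equations (13) and (A2) give

$$
L_2=\kappa\,\mathrm{Re}\Big[\frac2\mu\big(\Phi_{00}\cdot\Phi_{11}-\Phi_{01}\cdot\Phi_{01}-\Lambda\cdot\Lambda\big)\Big]. \tag{C1}
$$

The symbol is $\Omega^{(0)}+\Omega^{(1)}+\Omega^{(2)}$. Here $\Omega^{(0)}$ is the free symbol, $\Omega^{(1)}$ comes from $L_1$ and is quadratic in $\Psi$, and $\Omega^{(2)}$ comes from $L_2$ and is bilinear in $\Psi$ and $\nabla\Psi$.

Let $k$ be the null covector whose only nonzero entry is $k_{00'}=1$. The kernel of $\Omega^{(0)}(k)$ consists of the variations of the lower components $\xi_0,\chi_0$. To compute $\Omega^{(2)}(k)$ on this kernel, work in flat spacetime and take

$$
(\xi_0,\xi_1)=(a,1),\qquad(\chi_0,\chi_1)=(b,s).
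$$

Here $a,b$ are arbitrary small complex functions, and $s$ is a linear function whose only nonzero derivative is $\nabla_{11'}s=1$. The background $\Psi_*$ with $a=b=0$ solves the free massless Dirac equation.

We have $\Phi_{11}=u\nabla s$ and $\Phi_{00}=u(a\nabla b-b\nabla a)$, while $\Phi_{01}$ is linear in $a,b$. By (A1), the second-order part of $\Lambda\cdot\Lambda$ is $-\Phi_{01}\cdot\Phi_{01}$. The second-order part of (C1) is therefore

$$
2\kappa\,\mathrm{Re}\big[(u^2/\mu)(a\nabla_{00'}b-b\nabla_{00'}a)\big].
$$

On the kernel, at $\Psi_*$, this gives

$$
\lambda\Omega^{(0)}(I)+\Omega^{(2)}(k)=i\lambda\,(d\bar a\wedge da-d\bar b\wedge db)+2\,\mathrm{Re}(c_*\,da\wedge db),\qquad c_*=\frac{2\kappa u^2}\mu\neq0 . \tag{C2}
$$

At a point with $s=0$, take $\Psi=\varepsilon^2\Psi_*$ and $\nabla\Psi=\varepsilon\nabla\Psi_*+O(\varepsilon^2)$. By the implicit function theorem, the correction to $\nabla_\perp\Psi$ can be chosen so that the full Dirac equation holds at that point. For these data,

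$$
\Omega(k+\varepsilon^3\lambda I)=\Omega^{(0)}(k)+\varepsilon^3\big[\lambda\Omega^{(0)}(I)+\Omega^{(2)}(k)|_{\Psi_*}\big]+O(\varepsilon^4).
$$

The form $\Omega^{(0)}(k)$ has rank four. By (18) and (C2), the Pfaffian is a nonzero constant times

$$
\varepsilon^6\big[\lambda^2-|c_*|^2+O(\varepsilon)\big].
$$

For every small $\varepsilon>0$ it has a zero at $\lambda=|c_*|+O(\varepsilon)>0$. The corresponding covector is positive definite, hence timelike. So family V is not causal for any $g^1,g^2$.
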